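# Galois conjugation of holonomic D-modules and the irregular Riemann–Hilbert correspondence over subfields of ℂ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohl proved that Kashiwara's conjugation of holonomic D-modules corresponds to complex conjugation of enhanced ind-sheaves. We extend this to every automorphism of ℂ. We then show that the resulting functors characterize Betti structures over every subfield $K\subset\mathbb C$, in every dimension. In particular, Mochizuki's $K$-holonomic D-modules are equivalent to $K$-lattices of enhanced solution complexes, which confirms an expectation of Hohl.

## 1. Introduction

Let $X$ be a complex manifold of dimension $d$, let $K\subset\mathbb C$ be a subfield, and put $\Gamma=\operatorname{Aut}(\mathbb C/K)$. We write $G_L$ for extension of scalars to a field $L$, and ${}^\sigma G$ for extension of scalars along $\sigma\in\operatorname{Aut}(\mathbb C)$.

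A *$K$-lattice* of $A\in \mathrm E^b(\mathrm I\mathbb C_X)$ is an object $G\in \mathrm E^b(\mathrm IK_X)$ with an isomorphism $G_{\mathbb C}\simeq A$. A *pre-$K$-Betti structure* on a holonomic module $M$ is a $K$-perverse sheaf $F$ with an isomorphism $F_{\mathbb C}\simeq\operatorname{DR}M$.

### Previously known results

1. Kashiwara [Ka] introduced $C_X(M)=R\mathcal Hom_{\mathcal D_X}(M,\mathcal Db_X)$ and $c(M)=\overline{C_X(\mathbb DM)}$. Sabbah [Sa] and Mochizuki [Mo11] proved that these functors preserve holonomicity. Hohl [Ho, Prop. 3.7, Thm. 3.9] proved, for holonomic $M$,
$$\operatorname{DR}^E_{\bar X}(C_XM)[-d]\simeq\operatorname{Sol}^E_XM,\qquad \operatorname{DR}^E_X(cM)\simeq\overline{\operatorname{DR}^E_XM}.\tag{1}$$
2. Galois descent is known along *finite* Galois extensions, for ℝ-constructible enhanced ind-sheaves in degree zero [BHHS], [Ho, Thm. 4.9] and for perverse sheaves [Ho2]. The extension $\mathbb C/K$ is finite only when its degree is at most 2.
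3. On *curves*, the sectorial normal form of a meromorphic connection descends to ℝ-constructible lattices. An involutive isomorphism $M\simeq cM$ of such a connection gives a real lattice [Ho, Thm. 5.8, Cor. 5.19].
4. Mochizuki [Mo14] defined, by induction on the support, when a pre-$K$-Betti structure is a *$K$-Betti structure*. We denote his category by $\operatorname{Hol}(X,K)$. He obtained ℝ-Betti structures from real structures on Hermitian pairings in [Mo15]. Hohl [Ho, Rem. 5.18] expects that $M$ has a $K$-Betti structure if and only if $\operatorname{Sol}^EM$ has a $K$-lattice. I know of no earlier proof.

### New results

For $\sigma\in\operatorname{Aut}(\mathbb C)$, put
$$c_\sigma M=R\mathcal Hom^E({}^\sigma\operatorname{Sol}^E_XM,\mathcal O^E_X).$$

**Theorem A.**

(i) *The functors $c_\sigma$ define an action of $\operatorname{Aut}(\mathbb C)$ on $\mathrm D^b_{\rm hol}(\mathcal D_X)$ by t-exact autoequivalences. They commute with duality, tensor products, inverse images and proper direct images, and*
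$$\operatorname{DR}^Ec_\sigma\simeq{}^\sigma\operatorname{DR}^E,\qquad \operatorname{Sol}^Ec_\sigma\simeq{}^\sigma\operatorname{Sol}^E,\qquad \operatorname{DR}c_\sigma\simeq{}^\sigma\operatorname{DR}.$$

(ii) *For complex conjugation $\kappa$ one has $c_\kappa\simeq c$. For $M\in\mathrm D^b_{\rm hol}(\mathcal D_X)$ there is a $\mathcal D_{\bar X}$-linear isomorphism*
$$R\mathcal Hom_{\mathcal D_X}(M,\mathcal Db^E_X)\simeq C_X(M)\otimes^L_{\mathcal O_{\bar X}}\mathcal O^E_{\bar X}.$$

Applying the de Rham functor of $\bar X$ to the last isomorphism recovers the first formula in (1). Theorem A follows rather quickly from [Mo22] and [KS16], without using (1). The main result is the following.

**Theorem B.** *Let $K\subset\mathbb C$ be any subfield and $F$ a pre-$K$-Betti structure on a holonomic module $M$. The following are equivalent.*

(a) *$F$ is a $K$-Betti structure in Mochizuki's sense.*

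(b) *$F$ is the structure $R\mathcal Hom^E(G,K^E_X)[d]$ induced by a $K$-lattice $G$ of $\operatorname{Sol}^EM$.*

(c) *For every $\sigma\in\Gamma$, the isomorphism ${}^\sigma\operatorname{DR}M\simeq\operatorname{DR}M$ defined by $F$ comes from an isomorphism $c_\sigma M\simeq M$.*

*The construction in (b) is an anti-equivalence from the category of $K$-lattices of enhanced solution complexes of holonomic modules onto $\operatorname{Hol}(X,K)$.*

A *descent datum* on $M$ is a family of isomorphisms $\theta_\sigma:c_\sigma M\to M$, for $\sigma\in\Gamma$, with $\theta_{\sigma\tau}=\theta_\sigma\circ c_\sigma(\theta_\tau)$. It is *effective* if it comes from a $K$-lattice. As in Weil descent [Mi], it is *continuous* if, locally on $X$, its restriction to $\operatorname{Aut}(\mathbb C/K')$ is effective for some finitely generated extension $K'/K$.

**Theorem C.** *If $\operatorname{trdeg}(\mathbb C/K)$ is zero or infinite, then $\operatorname{Hol}(X,K)$ is equivalent to the category of holonomic modules with continuous descent data. For every other $K$, non-effective continuous data exist already on a point.*

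This covers ℚ, number fields, $\overline{\mathbb Q}$ and ℝ. For $K=\mathbb R$ continuity is automatic. Thus [Ho, Cor. 5.19] extends to a bijection between involutive isomorphisms $M\simeq cM$ and real lattices, for all holonomic modules in all dimensions.

**Theorem D.** *Let $L/K$ be any extension of fields, $Y$ a subanalytic space, and $H\in\mathrm E^b(\mathrm IK_Y)$.*

(i) *If $H_L$ is ℝ-constructible, then so is $H$.*

(ii) *Let $W\subset Y$ be open, subanalytic and relatively compact. Let $f_1,\dots,f_r:W\to\mathbb R$ be continuous, with graphs subanalytic in $Y\times\overline{\mathbb R}$. If $\pi^{-1}L_W\otimes H_L\simeq\bigoplus_i\mathbb E^{f_i}_{W,L}$, then $\pi^{-1}K_W\otimes H\simeq\bigoplus_i\mathbb E^{f_i}_{W,K}$.*

Here $\mathbb E^f_{W,k}=k^E\overset{+}{\otimes}k_{\{y\in W,\ t\ge -f(y)\}}$. So normal forms descend in every dimension, with no constructibility assumption on the lattice.

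## 2. Extension of scalars

In this section $L/K$ is arbitrary and $Y$ is a subanalytic space. We use the formalism of [DK16, §4] and write $k_W\otimes G$ for $\pi^{-1}k_W\otimes G$. We put $\mathcal Hom^0=H^0R\mathcal Hom^E$.

The ℝ-constructible objects form a triangulated subcategory, closed under direct summands and defined by a local condition [DK16, §4.9]. Extension of scalars is exact and commutes with tensor products, $Ef^{-1}$ and $Ef_{!!}$. On ℝ-constructible objects it also commutes with duality [Ho, Lemma 4.1].

Call an object *finite* if it is ℝ-constructible with compact support. A finite object has the form $k^E\overset+\otimes F$, where $F$ is a complex on $Y\times\mathbb R$ whose extension by zero to $Y\times\overline{\mathbb R}$ is ℝ-constructible with compact support. For any bounded complex of sheaves $F'$, [DK16, Prop. 4.7.9] gives
$$\operatorname{Hom}(k^E\overset+\otimes F,\ k^E\overset+\otimes F')=\varinjlim_{a\to+\infty}\operatorname{Hom}_{\mathrm D^b(k_{Y\times\mathbb R})}(k_{\{t\ge-a\}}\overset+\otimes F,\ F').\tag{2}$$

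For a vector space $\Lambda$, let $\Lambda\otimes H$ denote the tensor product with the constant sheaf. Call $H$ *tame* if
$$\Lambda\otimes\operatorname{Hom}(P,H)\to\operatorname{Hom}(P,\Lambda\otimes H)$$
is bijective for all $\Lambda$ and all finite $P$. Tame objects are closed under shifts, cones and direct summands.

**Lemma 2.1.**

(a) *The functor $(-)_L$ is faithful and conservative.*

(b) *If $H_L$ is ℝ-constructible, then $H$ is tame.*

(c) *For $P$ finite and $H$ tame, $\operatorname{Hom}(P,H)_L=\operatorname{Hom}(P_L,H_L)$. For $G,H$ ℝ-constructible, $R\mathcal Hom^E(G,H)_L\simeq R\mathcal Hom^E(G_L,H_L)$.*

The constructible case of (c) is [Ho, Prop. 4.3]; see also [HS].

*Proof.* (a) Extension of scalars and restriction of scalars $\rho$ are exact adjoint functors on sheaves. They therefore induce adjoint functors on ind-sheaves and on the quotient categories $\mathrm E^b$. A $K$-linear retraction $L\to K$ gives a natural retraction of the unit $H\to\rho(H_L)=L\otimes H$. Hence $(-)_L$ is faithful. Being triangulated, it is conservative.

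(b) First we show that an ℝ-constructible object over any field $k$ is tame. By (2), it suffices to see that $R\operatorname{Hom}(F,\Lambda\otimes F')=\Lambda\otimes R\operatorname{Hom}(F,F')$ for ℝ-constructible complexes on $Y\times\overline{\mathbb R}$, with $F$ compactly supported. Choose a triangulation adapted to both. Then $F$ is a finite iterated extension of shifts of sheaves $k_{\operatorname{star}(s)}$, where $s$ is a simplex. For these sheaves both sides equal $\Lambda\otimes F'_s$.

Now let $A=H_L$ be ℝ-constructible. Then
$$\operatorname{Hom}(P,\Lambda\otimes\rho A)=\operatorname{Hom}(P_L,\Lambda_L\otimes_LA)=\Lambda\otimes_K\operatorname{Hom}(P,\rho A).$$
So $\rho A$ is tame, and so is its direct summand $H$.

(c) Take $\Lambda=L$ and use adjunction. For the sheaf statement, take $P=K_W\otimes G[j]$ and let $W$ shrink to a point. ∎

**Proof of Theorem D.** (i) We use a variant of the ghost lemma for triangulated categories. Let $\mathcal S$ be the class of $A\in\mathrm E^b(\mathrm IL_Y)$ with the following property:

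> For every tame $N$ and every $u:A\to N_L$, there is $v:N\to N'$ with finite cone such that $v_Lu=0$.

Note that $N'$ is again tame.

If $P$ is finite, then $P_L\in\mathcal S$. Indeed, by Lemma 2.1(c) we can write $u=\sum_{i=1}^n\lambda_i(u_i)_L$. Take for $N'$ the cone of $(u_i):P^n\to N$.

The class $\mathcal S$ is closed under extensions. Given a triangle $A'\to A\to A''$ with $A',A''\in\mathcal S$, choose $v$ killing the restriction of $u$ to $A'$. Then $v_Lu$ factors through $A''$, and we choose $v'$ killing this factorization. The cone of $v'v$ is finite by the octahedral axiom.

By triangulation, every finite object over $L$ is an iterated extension of shifts of objects $(K^E\overset+\otimes K_s)_L$, with $s$ an open simplex. So it lies in $\mathcal S$.

Since (i) is local, we may replace $H$ by $K_W\otimes H$ and assume that $H_L$ is finite. Apply the property to $N=H$ and $u=\mathrm{id}$. We obtain $v_L=0$, hence $v=0$. So $H$ is a direct summand of the finite object $\operatorname{Cone}(v)[-1]$, and is ℝ-constructible.

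(ii) Put $G=K_W\otimes H$ and $G'=\bigoplus\mathbb E^{f_i}_{W,K}$. Both are finite, by (i). Let $R=\operatorname{End}(G\oplus G')$. Then $R_L\simeq\operatorname{End}(G'_L\oplus G'_L)$, which is finite-dimensional by (2). The $R$-modules $\operatorname{Hom}(G\oplus G',G)$ and $\operatorname{Hom}(G\oplus G',G')$ become isomorphic over $L$. By the Noether–Deuring theorem they are isomorphic. Since $\operatorname{Hom}(G\oplus G',-)$ is fully faithful on summands of $G\oplus G'$, we get $G\simeq G'$. ∎

We need two more formal facts.

**Lemma 2.2** (cf. [BBD, 3.2.4]). *Let $(W_i)$ be an open cover of $Y$. Let $G_i\in\mathrm E^b(\mathrm Ik_{W_i})$ be uniformly bounded, with $R\mathcal Hom^E(G_i,G_i)\in\mathrm D^{\ge0}$. Given isomorphisms on the overlaps satisfying the cocycle condition, the $G_i$ glue uniquely.*

*Proof.* We have $\operatorname{Hom}=H^0R\Gamma R\mathcal Hom^E$, so the vanishing hypothesis shows that morphisms glue uniquely. For two open sets, the glued object is the cone of $Ej_{12!!}G_{12}\to Ej_{1!!}G_1\oplus Ej_{2!!}G_2$. Induction treats finite covers. Since $Y$ has finite dimension, any cover has a refinement consisting of finitely many families of pairwise disjoint open sets. This reduces the general case to the finite one. ∎

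**Lemma 2.3.** *Let $f:Z\to Y$ be proper. Let $U\subset Z$ be open, with $f|_U$ injective and $f^{-1}f(U)=U$. Then $Ef_{!!}$ and $Ef^{-1}$ are inverse equivalences between objects satisfying $H=k_U\otimes H$ and objects satisfying $G=k_{f(U)}\otimes G$.*

*Proof.* The unit is an isomorphism by the projection formula, since $Rf_!k_U=k_{f(U)}$. The counit is an isomorphism by base change, since $Z\times_YU=U$. ∎

## 3. The conjugation functors

Put
$$S_X=\operatorname{Sol}^E_X[d],\qquad \Psi_X(G)=R\mathcal Hom^E(G,\mathcal O^E_X[d]),\qquad B(G)=R\mathcal Hom^E(G,\omega_X^E).$$
The functor $B$ is defined over any field. We use the following results.

**(R1)** [DK16, §9]; see also [It, §2]. The contravariant functor $S_X$ embeds $\mathrm D^b_{\rm hol}(\mathcal D_X)$ fully faithfully in $\mathrm E^b_{\mathbb R\text{-c}}(\mathrm I\mathbb C_X)$, and $\Psi_XS_X\simeq\mathrm{id}$. One has $\operatorname{DR}^E\simeq \mathrm D^ES\simeq S\mathbb D$, and $Sf_\dagger\simeq Ef_{!!}S$ for proper $f$. The functor $\operatorname{Sol}^E$ takes inverse images to $Ef^{-1}$, tensor products to $\overset+\otimes$, and localization along a hypersurface $D$ to $\mathbb C_{X\setminus D}\otimes-$.

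**(R2)** [KS16, Thm. 4.5]. For holonomic $M$ there is a functorial $\mathcal D_X$-linear isomorphism
$$M\otimes^L_{\mathcal O_X}\mathcal O_X^E\simeq R\mathcal Ihom^+(\operatorname{Sol}^EM,\mathcal O^E_X).$$

**(R3)** [Mo22, Thm. 1.1]. An ℝ-constructible object lies in the essential image of $\operatorname{Sol}^E$ if and only if its pullback by every holomorphic map from a disc does.

The right $\mathcal D_X$-module $\Omega_X$ has a finite locally free resolution, and $\Omega_X\otimes^L_{\mathcal D_X}\mathcal O^E_X[d]\simeq\omega^E_X$. This gives a natural isomorphism
$$\beta:\operatorname{DR}\Psi_X(G)\xrightarrow{\sim}B(G).\tag{3}$$
Recall also that $\operatorname{DR}$ is t-exact and conservative on holonomic complexes. It is therefore faithful on holonomic modules.

**Proof of Theorem A.** (i) We show that the essential image of $\operatorname{Sol}^E$ is stable under $\sigma$. Conjugation commutes with all topological operations, so by (R3) we may assume that $X$ is a disc.

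An object of the image is then an iterated extension of shifts of two kinds of objects. The first kind are constructible sheaves supported on a discrete set $D$. The second kind are enhanced solutions of meromorphic connections with poles on $D$. By [Ho, Prop. 5.16], the latter are exactly the objects $A=\mathbb C_{X\setminus D}\otimes A$ that are local systems off $D$ and, on small sectors at $D$, finite sums of objects $\mathbb E^{\operatorname{Re}\mathfrak a}$ with $\mathfrak a$ a Puiseux polar part. Since $\mathbb E^f$ is defined over ℚ, both kinds are stable under $\sigma$. The image is a strictly full triangulated subcategory, so it is stable too.

Thus $c_\sigma$ is the transport of ${}^\sigma(-)$ through the equivalence (R1). This gives the group action, the compatibilities, and the formulas for $\operatorname{Sol}^E$ and $\operatorname{DR}^E$. The formula for $\operatorname{DR}$ follows from (3), and it implies t-exactness.

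(ii) Let $\delta:X\to X\times\bar X$ be the diagonal and $q:X\times\bar X\to X$ the projection. We use
$$\mathcal Db^E_X\simeq E\delta^!\mathcal O^E_{X\times\bar X}[2d],\qquad R\mathcal Hom^E(\mathbb C^E,\mathcal Db_X^E)\simeq\mathcal Db_X.$$
The first follows from the definitions and the identity $\mathcal Db^t_N\simeq i^!\mathcal O^t[\dim N]$ for a complexification $i$ of the oriented manifold $N=X_{\mathbb R}\times\mathbb P^1(\mathbb R)$. The second follows from the first and $R\mathcal Ihom^E(\mathbb C^E,\mathcal O^E)\simeq\mathcal O^t$. For these identities see [KS16b].

Apply (R2) to $q^*M$, and then apply $E\delta^![2d]$. This functor commutes with tensoring by a sheaf of modules [KS01, §5.6]. Since $q\delta=\mathrm{id}$, we get
$$M\otimes^L_{\mathcal O_X}\mathcal Db^E_X\simeq R\mathcal Ihom^+(\operatorname{Sol}^E_XM,\mathcal Db^E_X),$$
linearly over both $\mathcal D_X$ and $\mathcal D_{\bar X}$.

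Put $M'=\overline{c_\kappa M}$. This is a holonomic complex on $\bar X$, and $\operatorname{Sol}^E_{\bar X}M'\simeq\operatorname{Sol}^E_XM$ by (i). Apply $R\mathcal Hom_{\mathcal D_X}(\mathcal O_X,-)$ to the last display, and then use (R2) on $\bar X$:
$$R\mathcal Hom_{\mathcal D_X}(\mathbb DM,\mathcal Db^E_X)\simeq R\mathcal Ihom^+(\operatorname{Sol}^E_{\bar X}M',\mathcal O^E_{\bar X})\simeq M'\otimes^L_{\mathcal O_{\bar X}}\mathcal O^E_{\bar X}.$$
Applying $R\mathcal Hom^E(\mathbb C^E,-)$ to the first isomorphism gives $C_X(\mathbb DM)\simeq M'$, that is, $cM\simeq c_\kappa M$. Replacing $M$ by $\mathbb DM$ gives the stated formula. ∎

## 4. The abelian category of lattices

From now on $K\subset\mathbb C$. Let $\mathcal A_K(X)$ be the *opposite* of the full subcategory of those $G\in\mathrm E^b(\mathrm IK_X)$ for which $G_{\mathbb C}\simeq S_XM$ with $M$ a holonomic module. Its objects are ℝ-constructible by Theorem D. Through $\Psi$, we identify $\mathcal A_{\mathbb C}(X)$ with the category of holonomic modules.

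Let $\operatorname{Desc}(X)$ be the abelian category of holonomic modules with descent data. Let $\operatorname{Pre}(X)$ be the abelian category of holonomic modules with pre-$K$-Betti structures.

For $G\in\mathcal A_K(X)$, Lemma 2.1 and (3) give $B(G)_{\mathbb C}\simeq\operatorname{DR}\Psi(G_{\mathbb C})$. Hence $B(G)$ is perverse, and we obtain a functor
$$\Theta:\mathcal A_K(X)\to\operatorname{Pre}(X),\qquad G\mapsto(\Psi(G_{\mathbb C}),B(G)).$$

**Lemma 4.1.** *The category $\mathcal A_K(X)$ is abelian. The functors $\mathcal A_K(X)\to\operatorname{Desc}(X)$ and $\Theta$ are exact and fully faithful. Membership in either essential image is local on $X$.*

*Proof.* Over any field, [DK19] constructs a generalized middle perversity t-structure on ℝ-constructible enhanced ind-sheaves. Over ℂ, the functor $\operatorname{DR}^E=S\mathbb D$ is exact for it. We use the associated classical t-structure $({}^{1/2}\mathrm E^{\le0},{}^{1/2}\mathrm E^{>-1})$.

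It is defined by vanishing conditions on standard cohomology after applying duality, $k_Z\otimes-$, and $R\mathcal Ihom(\pi^{-1}k_Z,-)=\mathrm D^E(k_Z\otimes \mathrm D^E-)$. So extension of scalars is t-exact. It is also conservative, so the objects of $\mathcal A_K(X)$ lie in the heart and are closed there under kernels and cokernels. This proves that $\mathcal A_K(X)$ is abelian and that both functors are exact.

Let $G,G'\in\mathcal A_K(X)$ have underlying modules $M,M'$. Negative Ext sheaves between modules vanish. So, by (R1) and Lemma 2.1, the local morphisms $G\to G'$ form a sheaf $\mathcal H$ with $\mathcal H_{\mathbb C}=\mathcal Hom_{\mathcal D}(M,M')$. Since $\mathbb C^\Gamma=K$, the $\Gamma$-invariant sections of $\mathcal H_{\mathbb C}$ are the sections of $\mathcal H$. Hence the first functor is fully faithful.

Put $\mathcal H'=\mathcal Hom(BG,BG')$; its formation also commutes with extension of scalars. The map $\mathcal H_{\mathbb C}\to\mathcal H'_{\mathbb C}$ is injective because $\operatorname{DR}$ is faithful. Hence $\mathcal H_{\mathbb C}\cap\mathcal H'=\mathcal H$, which says that $\Theta$ is fully faithful.

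Objects of the heart are bounded uniformly in terms of $d$. Locality therefore follows from full faithfulness and Lemma 2.2. ∎

Our inductions use Beilinson's gluing [Be], as do [Mo14] and [Ho2]. We need only the following part of it.

**Lemma 4.2.** *In an abelian category, let $A_!\xrightarrow{\gamma}A\xrightarrow{\delta}A_*$ and $A_!\xrightarrow a\Xi\xrightarrow bA_*$ satisfy $ba=\delta\gamma$, with $a$ mono and $b$ epi. Put $R=\Xi\times_{A_*}A$ and $\Phi=R/A_!$.*

*Then $A$ is a subquotient of $\Xi\oplus\Phi$. Moreover, $A$ lies in every strictly full subcategory that contains $A_!,A_*,\Xi,\Phi$ and is closed under finite sums, kernels and cokernels.*

*Proof.* The map $R\to\Xi$ sends $A_!$ isomorphically onto $a(A_!)$. So $R$ is the kernel of the difference map $\Xi\oplus\Phi\to\operatorname{coker}a$. The map $R\to A$ is epi with kernel $\ker b$. ∎

Let $g$ be a holomorphic function and $G\in\mathcal A_K(X)$, with underlying module $M$. Set
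$$G_*=K_{\{g\ne0\}}\otimes G,\qquad G_!=R\mathcal Ihom(\pi^{-1}K_{\{g\ne0\}},G).$$
These objects have underlying modules $M(*g)$ and $M(!g)$.

Let $J_m$ be the local system on $\mathbb C^*$ with stalk $\mathbb Q[s]/s^m$ and monodromy $e^s$. Let $G^{(m)}$ be the tensor product of $G$ with $g^{-1}J_m^\vee$, extended by zero. In $\mathcal A_K(X)$ define
$$\Xi(G)=\operatorname{coker}\big(s:G^{(m)}_!\to G^{(m)}_*\big).$$
The cokernels of $s$ on $G^{(m)}_!$ and on $G^{(m)}_*$ are $G_!$ and $G_*$. So the canonical map factors as $G_!\xrightarrow a\Xi(G)\xrightarrow bG_*$, with $b$ epi. Locally on $X$, the map $a$ is mono for $m\gg0$. This can be checked on D-modules, where it is Beilinson's lemma ([Be], [Mo14, §2.2]).

Thus Lemma 4.2 applies. The objects $G_!$ and $\Xi(G)$ depend only on $G_*$. All these constructions commute with extension of scalars and with conjugation. All four arrows of Lemma 4.2 are invertible where $g\ne0$, so
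$$\operatorname{supp}\Phi\subset\operatorname{supp}M\cap g^{-1}(0).\tag{4}$$

**Cells** [Mo14, §1.3]. Let $x\in\operatorname{supp}M$ and $n=\dim_x\operatorname{supp}M$. After shrinking $X$ around $x$, there is a *cell* $(g,\varphi,V)$ of $M$. It consists of:

- a holomorphic function $g$ with $\dim(\operatorname{supp}M\cap g^{-1}(0))<n$;
- a projective map $\varphi:Z\to X$ from an $n$-dimensional manifold, mapping $U=\{g\varphi\ne0\}$ isomorphically onto $\operatorname{supp}M\setminus g^{-1}(0)$;
- a meromorphic connection $V$ on $Z$, with poles on $Z\setminus U$, such that $M(*g)\simeq\varphi_\dagger V$.

By Lemma 2.3, $S_ZV\simeq E\varphi^{-1}S_X(M(*g))$.

Locally on $Z$, every meromorphic connection $V$ has a *resolution* [Ke, Thm. 8.2.2]. This is a projective modification $\lambda$, an isomorphism over $U$, such that $\lambda^*V$ is a good meromorphic flat bundle. One has $V\simeq\lambda_\dagger\lambda^*V$.

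## 5. Good meromorphic flat bundles

Let $V$ be a good meromorphic flat bundle on $(Z,D)$, where $D$ has normal crossings and $\dim Z=n$. Put $U=Z\setminus D$, and let $\varpi:\tilde Z\to Z$ be the real blow-up. Let $\mathcal L$ be the local system of flat sections on $U$, extended as a local system to $\tilde Z$. Put $T=E\varpi^{-1}\operatorname{Sol}^EV$. Then $S_ZV=E\varpi_{!!}T[n]$ and $\mathcal L|_U=\mathcal Hom^0(T,\mathbb C^E)|_U$.

For $p\in\tilde Z$, write $\mathfrak b\le_p\mathfrak a$ if $\operatorname{Re}(\mathfrak a-\mathfrak b)$ is bounded above near $p$. Write $\mathbb E^{\mathfrak a}$ for the exponential object of $\operatorname{Re}\mathfrak a$, defined near $p$ and extended by zero from $U$. By (2), over any field $k$, restriction to $U$ gives
$$\mathcal Hom^0(\mathbb E^{\mathfrak b},\mathbb E^{\mathfrak a})_p=\begin{cases}k&\text{if }\mathfrak b\le_p\mathfrak a,\\0&\text{otherwise.}\end{cases}\tag{5}$$
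There are no negative Ext sheaves, since these objects are concentrated in degree zero.

We recall the local structure given by the asymptotic theory of Majima, Sabbah and Mochizuki. For its enhanced form see [DK16, §§7.3, 9.2], [IT, §3] and [It]. Let $\mathfrak a_1,\dots,\mathfrak a_r$ be the branches near $p$ of the irregular values of $V$, repeated according to multiplicity. There is a basis $v_1,\dots,v_r$ of $\mathcal L$ near $p$ that extends to an isomorphism
$$(v_i):T\xrightarrow{\sim}\bigoplus_i\mathbb E^{\mathfrak a_i}\quad\text{near }p.\tag{6}$$
The Stokes filtration at $p$ is $\mathcal F^p_{\mathfrak a}=\langle v_i:\mathfrak a_i\le_p\mathfrak a\rangle$.

A $K$-structure $\mathcal L_K$ on $\mathcal L$ is *good* if all the $\mathcal F^p_{\mathfrak a}$ are defined over $K$. In that case the subsheaf $\mathcal L^{\le D}\subset\mathcal L$ of sections of moderate growth is defined over $K$. Mochizuki's pre-Betti structure on $V$ is then given by
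$$\operatorname{DR}V\xrightarrow{\sim}R\varpi_*\operatorname{DR}(V^{\mathcal A})\simeq R\varpi_*\mathcal L^{\le D}[n].\tag{7}$$
Here $V^{\mathcal A}=\mathcal A^{\rm mod}\otimes_{\varpi^{-1}\mathcal O}\varpi^{-1}V$; see [Mo14, §§1.3, 5.1, 6.1]. Using the subsheaf of Nilsson-class functions instead of $\mathcal A^{\rm mod}$ gives the same map.

**Proposition 5.1.**

(a) *If a descent datum on $V$ induces the natural action of $\Gamma$ on $\mathcal L=(\mathcal L_K)_{\mathbb C}$, then $\mathcal L_K$ is good.*

(b) *Every good $\mathcal L_K$ is induced by a $K$-lattice of $S_ZV$.*

(c) *If $G$ is a $K$-lattice of $S_ZV$, then the induced $\mathcal L_K$ is good, and $\Theta(G)$ is $V$ with the structure (7).*

*Proof.* (a) By (5) and (6), $\mathcal F^p_{\mathfrak a}$ is the image of $\mathcal Hom^0(T,\mathbb E^{\mathfrak a})_p\to\mathcal L_p$. This map is $\Gamma$-equivariant, because $\mathbb E^{\mathfrak a}$ is defined over ℚ. A $\Gamma$-stable subspace of $\mathbb C^r$ is defined over $K$, since its reduced echelon basis is fixed by $\Gamma$.

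(b) Fix $p$. For each irregular value $\mathfrak a$, choose a complement $Q_{\mathfrak a}$ of $\sum_{\mathfrak b<_p\mathfrak a}\mathcal F^p_{\mathfrak b}$ in $\mathcal F^p_{\mathfrak a}$ that is defined over $K$. Its dimension is the multiplicity of $\mathfrak a$. By induction on the order, $\mathcal F^p_{\mathfrak a}=\sum_{\mathfrak b\le_p\mathfrak a}Q_{\mathfrak b}$. Counting dimensions gives $\mathcal L_p=\bigoplus Q_{\mathfrak a}$.

We thus obtain a $K$-rational basis $w_i\in Q_{\mathfrak a_i}$ that splits the filtration. By (5), the change of basis from $(v_i)$ to $(w_i)$ and its inverse both define endomorphisms of $\bigoplus\mathbb E^{\mathfrak a_i}$ near $p$. So we may take the basis in (6) to be rational at every $p$.

The transition isomorphisms between the charts (6) then have matrices with entries in $K$. By (5), they are defined over $K$ and satisfy the cocycle condition there. Lemma 2.2 glues the objects $\bigoplus\mathbb E^{\mathfrak a_i}_K$ to a lattice $T_K$ of $T$. Take $G=E\varpi_{!!}T_K[n]$.

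(c) Goodness follows from (a). Put $T_K=E\varpi^{-1}G[-n]$ and
$$N_K=R\mathcal Hom^E(T_K,E\varpi^!K^E),\qquad N=(N_K)_{\mathbb C}.$$
Then $B(G)=R\varpi_*N_K[n]$. Since $\tilde Z$ is a topological manifold with boundary and has interior $U$, we have $E\varpi^!K^E=\mathbb E^0$. By (5) and (6), $N_K\in\mathrm D^{\ge0}$ and $H^0N_K\subset\mathcal L_K$.

Let $\tilde V=R\mathcal Hom^E(T,E\varpi^!\mathcal O^E_Z)$. Then $V=\Psi(G_{\mathbb C})=R\varpi_*\tilde V$ and $\operatorname{DR}\tilde V=N[n]$. The direct image of the last identification is $\beta$.

Since $T=\mathbb C_U\otimes T$, we may replace $E\varpi^!\mathcal O_Z^E$ in the definition of $\tilde V$ by
$$E\varpi^!R\mathcal Ihom(\pi^{-1}\mathbb C_U,\mathcal O^E_Z)\simeq\mathcal O^E_{\tilde Z}.$$
This isomorphism is $\varpi^{-1}\mathcal D_Z$-linear, and its right side is a complex of modules over $\mathcal A^{\rm mod}\otimes_{\varpi^{-1}\mathcal O}\varpi^{-1}\mathcal D_Z$ [DK16, §9.2]. Hence the adjunction map $\varpi^{-1}V\to\tilde V$ factors through $V^{\mathcal A}$. Taking de Rham complexes gives
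$$\varpi^{-1}\operatorname{DR}V\longrightarrow\mathcal L^{\le D}[n]\xrightarrow{\ \mu[n]\ }N[n].$$
The first arrow is adjoint to (7), and the composite is adjoint to $\beta$. So $\beta$ is (7) followed by $R\varpi_*\mu[n]$.

Since $N\in\mathrm D^{\ge0}$, the morphism $\mu$ is the same as a map of sheaves $\mathcal L^{\le D}\to H^0N$. Both are subsheaves of $\mathcal L$, and the map is the identity on the dense set $U$. It is therefore the inclusion, which is defined over $K$. Thus the isomorphism $R\varpi_*\mu[n]$ identifies the two $K$-structures on $\operatorname{DR}V$. ∎

## 6. Descent along ℂ/K

**Lemma 6.1.** *Suppose $\operatorname{trdeg}(\mathbb C/K)$ is zero or infinite. Let $\Gamma$ act semilinearly on a finite-dimensional complex vector space $\Lambda$. Suppose some basis is fixed by $\operatorname{Aut}(\mathbb C/K')$, with $K'/K$ finitely generated. Then $\Lambda=(\Lambda^\Gamma)_{\mathbb C}$.*

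*Proof.* In the algebraic case this is Hilbert's Theorem 90.

In infinite transcendence degree we use Weil's theorem in the form [Mi, Thm. 1.1]: a descent system on a quasi-projective variety is effective if it is split by a model over a finitely generated extension. Applied to $\operatorname{Spec}\operatorname{Sym}\Lambda$, it gives an equivariant isomorphism $\operatorname{Sym}\Lambda\simeq R_{\mathbb C}$ with $R$ a $K$-algebra. The subspace $\Lambda$ is $\Gamma$-stable, hence defined over $K$. ∎

**Proposition 6.2.** *An object $A\in\operatorname{Desc}(X)$ is effective in each of the following cases.*

(1) *$B(A)$ is equivariantly isomorphic to $F_{\mathbb C}$ for a $K$-perverse sheaf $F$.*

(2) *$A$ is continuous, and $\operatorname{trdeg}(\mathbb C/K)$ is zero or infinite.*

*Proof.* Each of the two classes contains the effective objects. Each is closed under restriction to open sets, finite sums, kernels and cokernels. For (1), this holds because equivariant morphisms $F_{\mathbb C}\to F'_{\mathbb C}$ are defined over $K$. For (2), choose locally a common field $K'$ and apply Lemma 4.1 over $K'$.

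We argue by induction on the dimension of the support, starting with empty support. Effectiveness is local, so we may choose a cell $(g,\varphi,V)$ of dimension $n$.

The object $S_ZV=E\varphi^{-1}A_*$ inherits a descent datum. Its local system on $U$ is equivariantly identified with $\mathcal L=\varphi^{-1}H^{-n}B(A)|_U$. The stalks of $\mathcal L$ are spanned by their invariants. This is clear in case (1), and follows from Lemma 6.1 in case (2). So $\mathcal L_K=\mathcal L^\Gamma$ is a $K$-structure on $\mathcal L$.

Take a local resolution $\lambda$ of $V$, and pull back the descent datum to $\lambda^*V$. By Proposition 5.1(a) and (b), $\lambda^*V$ has a lattice inducing $\mathcal L_K$. The descent datum of this lattice agrees with the given one over $U$. The two therefore agree everywhere, because a morphism of meromorphic connections is determined by its restriction to the complement of the poles. So $\lambda^*V$ is effective.

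Applying $E\lambda_{!!}$, Lemma 2.3 and locality, we see that $V$ is effective. Applying $E\varphi_{!!}$, we see that $A_*$ is effective. Hence so are $A_!$ and $\Xi(A)$.

Form the object $\Phi$ of Lemma 4.2 in $\operatorname{Desc}(X)$. It belongs to the class under consideration, and by (4) its support has smaller dimension. So $\Phi$ is effective by induction. By Lemma 4.1, effective objects are closed under finite sums, kernels and cokernels. Lemma 4.2 now shows that $A$ is effective. ∎

## 7. Comparison with Mochizuki's category

For a proper map $f$, the isomorphism $\operatorname{DR}f_\dagger\simeq Rf_*\operatorname{DR}$ defines direct images $f^i_\dagger$ on $\operatorname{Pre}$.

**Lemma 7.1.** *Let $f:Z\to X$ be proper and $G\in\mathcal A_K(Z)$. Then the perverse cohomology objects of $Ef_{!!}G$ lie in $\mathcal A_K(X)$, and*
$$f^i_\dagger\Theta(G)\simeq\Theta({}^pH^{-i}Ef_{!!}G).$$

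*Proof.* The first claim follows from (R1) and the t-exactness established in the proof of Lemma 4.1.

By [DK16, Thm. 9.1.2] there is an $f^{-1}\mathcal D_X$-linear isomorphism
$$\mathcal D_{X\leftarrow Z}\otimes^L_{\mathcal D_Z}\mathcal O^E_Z[d_Z]\simeq Ef^!\mathcal O^E_X[d_X].\tag{8}$$
It induces a morphism of holonomic complexes
$$t:f_\dagger\Psi_Z(G_{\mathbb C})\to Rf_*R\mathcal Hom^E(G_{\mathbb C},Ef^!\mathcal O^E_X[d_X])=\Psi_X(Ef_{!!}G_{\mathbb C}).$$

The isomorphism $\operatorname{DR}f_\dagger\simeq Rf_*\operatorname{DR}$ is defined by the projection formula and the isomorphism $f^{-1}\Omega_X\otimes^L_{f^{-1}\mathcal D_X}\mathcal D_{X\leftarrow Z}\simeq\Omega_Z$. Tensor (8) with $f^{-1}\Omega_X$ and use this same isomorphism. We obtain an isomorphism $u:\omega^E_Z\to Ef^!\omega^E_X$. By associativity of the tensor product, (3) identifies $\operatorname{DR}(t)$ with $Rf_*R\mathcal Hom^E(G_{\mathbb C},u)$.

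Endomorphisms of $\omega^E_Z$ are locally constant functions. So $u=\epsilon u_0$, where $u_0$ is the topological isomorphism, defined over ℚ, and $\epsilon:Z\to\mathbb C^*$ is locally constant. Compose $t$ with the direct image of multiplication by $\epsilon^{-1}$, and call the result $t'$.

Then $\operatorname{DR}(t')$ is the complexification of the adjunction isomorphism $Rf_*B(G)\simeq B(Ef_{!!}G)$. Since $\operatorname{DR}$ is conservative, $t'$ is an isomorphism, and it respects the $K$-structures. Taking cohomology proves the lemma. ∎

For an arbitrary meromorphic connection $V$, a $K$-structure is called *good* if it is good on local resolutions $\lambda$. The pre-Betti structure of $V$ is then given locally by (7) and $V=\lambda_\dagger\lambda^*V$.

We use the following facts from [Mo14]. They are stated in §§1.3–1.4 there and established in Chapters 7 and 8.

**(M1)** $\operatorname{Hol}(X,K)$ is a strictly full subcategory of $\operatorname{Pre}(X)$, defined by a local condition. It is closed under finite sums, subobjects, quotients, duality and projective direct images. It contains the meromorphic connections with good $K$-structure.

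**(M2)** For $N\in\operatorname{Hol}(X,K)$, the module $N(*g)$ has a unique $K$-Betti structure compatible with $N\to N(*g)$. Dually, $N(!g)$ has a unique one compatible with $N(!g)\to N$.

**(M3)** By definition, each $N\in\operatorname{Hol}(X,K)$ has, near each point of its support, a cell $(g,\varphi,V)$ such that $V$ has a good $K$-structure and $N\to\varphi_\dagger V$ is a morphism in $\operatorname{Pre}(X)$.

**Proposition 7.2.** *The essential image of $\Theta$ is $\operatorname{Hol}(X,K)$.*

*Proof.* Both subcategories are defined by local conditions. We prove each inclusion by induction on the dimension of the support.

*Step 1: $\Theta(G)\in\operatorname{Hol}(X,K)$ for every $G\in\mathcal A_K(X)$.*

Suppose first that the underlying module is a meromorphic connection. Locally choose a resolution $\lambda$. By Lemmas 2.3 and 7.1, $\Theta(G)\simeq\lambda_\dagger\Theta(E\lambda^{-1}G)$. This lies in $\operatorname{Hol}(X,K)$ by Proposition 5.1(c) and (M1).

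In general, choose a cell $(g,\varphi,V)$ and $m\gg0$. Put $H=E\varphi^{-1}G^{(m)}_*$, so that $G^{(m)}_*=E\varphi_{!!}H$. The underlying module of $H$ is a unipotent twist of $V$, hence a meromorphic connection. By the first case, Lemma 7.1 and (M1), the object $\Theta(G^{(m)}_*)$ lies in $\operatorname{Hol}(X,K)$. So does its quotient $\Theta(\Xi(G))$.

By (4) and induction, $\Theta(\Phi)\in\operatorname{Hol}(X,K)$. By Lemma 4.2, $\Theta(G)$ is a subquotient of $\Theta(\Xi(G))\oplus\Theta(\Phi)$. We conclude by (M1).

*Step 2: every $N\in\operatorname{Hol}(X,K)$ lies in the image of $\Theta$.*

Choose a cell as in (M3). By Proposition 5.1(b) and (c), the pullback of $V$ to a local resolution lies in the image of $\Theta$. By Lemma 7.1 and locality, so does $V$. Applying Lemma 7.1 again gives
$$N_*:=\varphi_\dagger V\simeq\Theta(H)$$
for some $H\in\mathcal A_K(X)$ with $H=H_*$. Put $N_!=\Theta(H_!)$ and $\Xi=\Theta(\Xi(H))$. These lie in $\operatorname{Hol}(X,K)$ by Step 1.

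We claim that the canonical map of D-modules $N_!\to N$ is a morphism in $\operatorname{Pre}(X)$. By (M2), $N(!g)$ has a Betti structure compatible with its map to $N$. By (M3), this structure is also compatible with the map to $N_*$. The uniqueness in (M2), applied to $N_*$, identifies it with the structure of $N_!$. This proves the claim.

We can therefore apply Lemma 4.2 in $\operatorname{Pre}(X)$ to $N_!\to N\to N_*$ and $N_!\to\Xi\to N_*$. The object $\Phi$ lies in $\operatorname{Hol}(X,K)$ by (M1), and its support has smaller dimension. So it lies in the image of $\Theta$ by induction. Lemmas 4.1 and 4.2 show that $N$ does too. ∎

**Proof of Theorem B.** Lemma 4.1 and Proposition 7.2 give the anti-equivalence and (a) ⇔ (b).

Assume (b). The isomorphisms ${}^\sigma(G_{\mathbb C})\simeq G_{\mathbb C}$ give the isomorphisms required in (c).

Assume (c). Since $\operatorname{DR}$ is faithful, the isomorphisms $c_\sigma M\simeq M$ satisfy the cocycle condition. By Proposition 6.2(1), this descent datum comes from some $G\in\mathcal A_K(X)$. The isomorphism $B(G)_{\mathbb C}\simeq\operatorname{DR}M\simeq F_{\mathbb C}$ is $\Gamma$-equivariant, hence defined over $K$. This is (b). ∎

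**Proof of Theorem C.** The equivalence follows from Lemma 4.1 and Propositions 6.2(2) and 7.2.

Now suppose that $t_1,\dots,t_r$ is a transcendence basis of $\mathbb C/K$, with $0<r<\infty$. The group $\Gamma$ acts semilinearly on $\Omega^1_{\mathbb C/K}$. The basis $dt_i$ is fixed by $\operatorname{Aut}(\mathbb C/K(t))$, so this is a continuous descent datum on a point.

An invariant form $\sum f_i\,dt_i$ has $f_i\in K(t)$. Every $K$-automorphism of $K(t)$ extends to ℂ. Invariance under translations forces the $f_i$ to be constant, and invariance under $t\mapsto2t$ then forces them to vanish. So the datum is not effective. ∎

Theorem B also enlarges the functoriality of Mochizuki's category. In the analytic setting, [Mo14] treats projective direct images and tensor products with meromorphic connections.

**Corollary 7.3.** *On arbitrary complex manifolds, $K$-holonomic modules are stable under proper direct images. The cohomology modules of their inverse images under holomorphic maps, and of their derived tensor products, carry natural $K$-Betti structures.*

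*Proof.* The first statement follows from Lemma 7.1 and Proposition 7.2. For the second, apply $Ef^{-1}$ or $\overset+\otimes$ to the lattices and take perverse cohomology. Then use (R1) and Theorem B. ∎
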